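\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\cat}[1]{\boldsymbol{\mathscr{#1}}}
\newcommand{\CJ}{\cat J}
\newcommand{\CV}{\cat V}
\newcommand{\JB}{\mathbf J}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\M}{\mathbf M}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\JT}{\mathbb J}
\newcommand{\UT}{\mathbb U}
\newcommand{\MT}{\mathbb M}
\newcommand{\PT}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\T}{\mathscr T}
\newcommand{\D}{\mathrm D}
\newcommand{\E}{\mathrm E}
\newcommand{\Rn}{\mathcal R_{(n)}}
\newcommand{\mbf}{\boldsymbol f}
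\newcommand{\mbt}{\boldsymbol t}
\newcommand{\zero}{\boldsymbol 0}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\pr}{\preccurlyeq}
\newcommand{\rest}[1]{{\upharpoonright}_{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\ISP}{\mathsf{ISP}}
\DeclareMathOperator{\HSP}{\mathsf{HSP}}
\DeclareMathOperator{\IScP}{\mathsf{IS}_{\mathrm c}\mathsf P^+}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}

\title[All full dualities for a class of default bilattices]{Full versus strong: all full dualities for a class of default bilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The prioritised default bilattice $\JB_n$ extends Belnap's four truth values by $n$ levels of default truth and falsity. Craig, Davey and Haviar obtained a natural duality for the quasivariety $\CJ_n$ generated by $\JB_n$ using $N=\frac12(n^2-n+4)$ binary relations. For $n\ge2$, they made it strong by adding every compatible $n$-ary partial operation.

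We give a strong duality for $\CJ_n$ that uses only $N$ relations and partial operations in total, all of them binary. This cannot be improved, even with higher arities: in every dualising structure, the sum of the arities exceeds the number of relations and operations by at least~$N$. We also axiomatise the dual category.

We then determine all full dualities based on $\JB_n$. For each $n\ge2$ there are, up to structural equivalence, continuum many, and just one of them is strong. The least is given by finitely many binary relations and binary partial operations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We determine all the full natural dualities based on the prioritised default bilattice $\JB_n$, for $n\ge2$, and we find among them a strong duality of the smallest possible size. The dualities are for the quasivariety $\CJ_n=\ISP(\JB_n)$.

Bilattices go back to Belnap~\cite{Bel} and were applied to default reasoning by Ginsberg~\cite{Gins}. Natural dualities were developed for distributive bilattices by Cabrer and Priestley~\cite{CP}, and for default bilattices in Ginsberg's style by Cabrer, Craig and Priestley~\cite{CCP}. The algebras $\JB_n$ come from Craig's thesis~\cite{Craig}. Craig, Davey and Haviar~\cite[Theorem~4.1]{CDH} proved that a set $\Rn$ of
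\[
N:=\tfrac12(n^2-n+4)
\]
binary relations yields a duality on $\CJ_n$, that no member of $\Rn$ can be omitted, and that the duality becomes strong once all compatible $n$-ary partial operations are added. They also gave a strong multi-sorted duality for the variety $\CV_n=\HSP(\JB_n)$. Their sequel~\cite{CDH2} axiomatises the dual category of the variety. We shall use both of these multi-sorted results.

Our first theorem sharpens the result on $\CJ_n$. A strong duality requires no more symbols than the original duality did: $n-1$ binary partial operations and $N-n+1$ binary relations suffice. Moreover, we replace irredundancy by a lower bound that applies to every dualising structure. If an $m$-ary relation or partial operation is given weight $m-1$, then the total weight is always at least~$N$.

Our other results concern the difference between full and strong dualities. Whether there is a difference was an open problem for more than twenty-five years. Davey, Haviar and Willard~\cite{DHW} separated the two notions at the finite level, using the three-element bounded lattice. That lattice has continuum many finite-level full dualities (Davey, Haviar and Pitkethly~\cite{DHP}), but only the strong one remains full when infinite objects are admitted (Davey, Haviar and Niven~\cite{DHN}). The problem was solved by Clark, Davey and Willard~\cite{CDW}, who found a full but not strong duality based on a four-element quasi-primal algebra. A general framework for comparing full dualities is due to Davey, Pitkethly and Willard~\cite{DPW,DPW2}.

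We give a necessary and sufficient condition for an arbitrary alter ego of $\JB_n$ to yield a full duality. It shows that $\Rn$ does not yield a full duality, that adding $2(n-1)$ binary partial operations produces the least full duality, and that this duality is not strong. It also shows that $\JB_n$ has $2^{\aleph_0}$ inequivalent full dualities, each of them full on the whole quasivariety. We know of no earlier example of a finite algebra with infinitely many inequivalent full dualities.

The proofs rest on viewing a homomorphism into $\JB_n$ as a chain, or \emph{flag}, that runs through the sorts of the multi-sorted dual. A fully dualising alter ego must detect the order within each sort and between non-adjacent sorts. It need not detect the order between adjacent sorts, which can be recovered from the flags. This is the freedom that produces the different full dualities.

Sections~\ref{sec:Jn} and~\ref{sec:nat} contain the required facts about $\JB_n$ and about natural dualities. The theorems are stated in Section~\ref{sec:results}. In Section~\ref{sec:flags} we introduce flags, and in Section~\ref{sec:strong} we treat the strong duality and its dual category. The full dualities are classified in Sections~\ref{sec:suff} and~\ref{sec:nec} and compared in Section~\ref{sec:count}. The lower bound is proved in Section~\ref{sec:weight}.

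\section{The bilattice $\JB_n$ and its compatible relations}\label{sec:Jn}

Throughout the paper $n\ge2$ is fixed, and $[j,k]$ denotes an interval of integers. The algebra $\JB_n$ has underlying set
\[
J_n=\{\top,\mbf_0,\dots,\mbf_n,\mbt_0,\dots,\mbt_n,\bot\}.
\]
Its knowledge order is generated by
\[
\bot<\mbf_n<\dots<\mbf_0<\top\quad\text{and}\quad \bot<\mbt_n<\dots<\mbt_0<\top,
\]
and its truth order by $\mbf_0<\dots<\mbf_n<c<\mbt_n<\dots<\mbt_0$, for $c\in\{\top,\bot\}$. The operations are the meet and join of both orders, the negation that fixes $\top$ and $\bot$ and interchanges $\mbf_r$ and $\mbt_r$, and a constant for each element.

By \cite[Proposition~2.6]{CDH}, the subdirectly irreducible algebras in $\CV_n$ are the images $\M_0,\dots,\M_n$ of the following homomorphisms $q_k\colon\JB_n\to\M_k$. Each $q_k$ fixes $\top$ and $\bot$. We have $M_0=\{\top,\mbf,\mbt,\bot\}$, with $q_0(\mbf_r)=\mbf$ and $q_0(\mbt_r)=\mbt$. For $k\in[1,n]$, we have $M_k=\{\top,\zero,\mbf,\one,\mbt,\bot\}$, with
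\[
(q_k(\mbf_r),q_k(\mbt_r))=\begin{cases}(\zero,\one)&\text{if } r<k,\\ (\mbf,\mbt)&\text{if } r\ge k.\end{cases}
\]
Because of the constants, $q_k$ is the only homomorphism from $\JB_n$ to $\M_k$. We call $q_ka$ the \emph{$k$th level} of~$a$. Define $g_k\colon\M_k\to\M_0$ by $g_k\circ q_k=q_0$.

A relation $R\subseteq J_n^m$, with $m\ge1$, is \emph{compatible} if it forms a subalgebra $\R$ of $\JB_n^m$. A \emph{compatible partial operation} is a homomorphism $\R\to\JB_n$, for such an~$R$. (There are no compatible nullary operations, as $\JB_n$ has no one-element subalgebra.) The restricted projections are denoted by $\rho_1,\dots,\rho_m\colon\R\to\JB_n$. All maps, relations and partial operations are extended pointwise to powers, with no change of notation.

\subsection{The relations $Q_\lambda$}
Let
\[
\Lambda:=\{(0,0)\}\cup\{\,(j,k)\mid 1\le j\le k\le n\,\}.
\]
We call the elements of $\Lambda$ \emph{labels}. Let $\le^{00}$ be the knowledge order on $M_0$. For a non-zero label $(j,k)$, let ${\le^{jk}}\subseteq M_j\times M_k$ consist of $(\mbf,\zero)$, $(\mbt,\one)$ and the six pairs $(c,c)$. Each of these relations is a subuniverse of the corresponding product \cite[Section~5]{CDH}. So, for all $(j,k)\in\Lambda$, the relation
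\[
Q_{jk}:=\{\,(a,b)\in J_n^2\mid q_ja\le^{jk}q_kb\,\}
\]
is compatible. We write $a\pr_\lambda b$ for $(a,b)\in Q_\lambda$. For non-zero labels,
\begin{equation}\label{eq:Q}
Q_{jk}=\{(\top,\top),(\bot,\bot)\}\cup\{\,(\mbf_r,\mbf_s),(\mbt_r,\mbt_s)\mid r\ge j\text{ or }s<k\,\}.
\end{equation}
The following properties can be read off from the definition and~\eqref{eq:Q}.
\begin{enumerate}[(Q1)]
\item Each $Q_\lambda$ is reflexive, and $Q_{kk}$ is a quasi-order whose associated equivalence relation is $\ker q_k$.
\item For non-zero labels, $Q_{jk}\subseteq Q_{j'k'}$ if and only if $[j,k]\subseteq[j',k']$. Moreover, $Q_{jk}\subseteq\ker q_0\subsetneq Q_{00}$.
\item Each $Q_\lambda$ contains $(\mbf_n,\mbf_0)$, and only $Q_{00}$ contains $(\mbf_0,\mbf_n)$.
\end{enumerate}
In the notation of~\cite{CDH}, we have $Q_{00}=S_{n,n}$, $Q_{kk}=S_{n,k-1}$ for $k\ge1$, and $Q_{jk}=R_{n,j-1,k-1}$ for $j<k$. The dualising set found there is
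\[
\Rn=\{\,Q_{jk}\mid (j,k)\in\Lambda\text{ and }k\ne j+1\,\}.
\]

\subsection{The partial operations $w$ and $u_k$}

\begin{lem}\label{lem:levels}
The map $a\mapsto(q_1a,\dots,q_na)$ is an embedding of $\JB_n$ into $\M_1\times\dots\times\M_n$. Its image consists of the tuples $p$ with $p_k\le^{k,k+1}p_{k+1}$, for all $k\in[1,n-1]$.
\end{lem}

\begin{proof}
Such a tuple is constantly $\top$, is constantly $\bot$, consists of $r$ copies of $\mbf$ followed by $n-r$ copies of $\zero$, or consists of $r$ copies of $\mbt$ followed by $n-r$ copies of $\one$, where $r\in[0,n]$. These tuples are distinct, and are the images of $\top$, $\bot$, $\mbf_r$ and $\mbt_r$, respectively.
\end{proof}

It follows that there is a compatible $n$-ary partial operation $w$, defined at $(a_1,\dots,a_n)$ exactly when $a_k\pr_{k,k+1}a_{k+1}$ for all $k\in[1,n-1]$, such that
\[
q_k\,w(a_1,\dots,a_n)=q_ka_k,\quad\text{for all }k\in[1,n].
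\]
For $k\in[1,n-1]$, define $u_k\colon\Q_{k,k+1}\to\JB_n$ by
\[
u_k(a,b):=w(\underbrace{a,\dots,a}_{k},b,\dots,b).
\]
Thus $u_k(a,b)$ agrees with $a$ at levels $1,\dots,k$ and with $b$ at levels $k+1,\dots,n$. Explicitly, $u_k(\mbf_r,\mbf_s)$ is $\mbf_r$ if $r<k$, is $\mbf_s$ if $s>k$, and is $\mbf_k$ otherwise. In particular, $u_k(\mbf_n,\mbf_0)=\mbf_k$. These maps occur in the proof of \cite[Proposition~7.5]{CDH}, where they witness an entailment. Comparing levels gives
\begin{equation}\label{eq:w}
w(a_1,\dots,a_n)=u_{n-1}(\cdots u_2(u_1(a_1,a_2),a_3)\cdots,a_n).
\end{equation}

\begin{lem}\label{lem:pattern}
Let $R$ be a compatible $m$-ary relation.
\begin{enumerate}[\normalfont(1)]
\item A tuple $a\in J_n^m$ lies in $R$ if and only if $a_s\pr_\lambda a_t$ for all $s$, $t$ and $\lambda$ such that $\rho_s\pr_\lambda\rho_t$. Hence a map between subsets of powers of $J_n$ that preserves every $Q_\lambda$ preserves every compatible relation.
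\item For each homomorphism $h\colon\R\to\JB_n$ there exists $\sigma\in[1,m]^n$ such that
\[
q_kh=q_k\rho_{\sigma_k}\ \ (1\le k\le n)\quad\text{and}\quad \rho_{\sigma_k}\pr_{k,k+1}\rho_{\sigma_{k+1}}\ \ (1\le k<n).
\]
Thus $h=w(\rho_{\sigma_1},\dots,\rho_{\sigma_n})$. We call $\sigma$ a \emph{pattern} of $h$.
\item The homomorphisms $\Q_\lambda\to\JB_n$ are $\rho_1$, $\rho_2$ and the maps $u_l(\rho_1,\rho_2)$, for those $l\in[1,n-1]$ with $Q_\lambda\subseteq Q_{l,l+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $m=1$, then $R=J_n$. Otherwise, as $\JB_n$ has a majority term, $R$ is determined by its projections onto pairs of coordinates (Baker and Pixley~\cite{BP}). By \cite[Theorem~7.2]{CDH}, the meet-irreducible subuniverses of $\JB_n^2$ are the relations $Q_\lambda$ and their converses. So each of these projections is the intersection of the relations $Q_\lambda$ and their converses that contain it.

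(2) The homomorphism $q_kh$ maps $\R$ onto the subdirectly irreducible algebra $\M_k$. By J\'onsson's Lemma~\cite{Jon}, it factors through some projection $\rho_{\sigma_k}$. This projection is onto $J_n$, so the other factor is $q_k$. The second condition follows from Lemma~\ref{lem:levels}.

(3) By (Q3), the relation $\rho_2\pr_{l,l+1}\rho_1$ never holds. So a pattern changes value at most once, and only from $1$ to $2$. It can do so between positions $l$ and $l+1$ only if $Q_\lambda\subseteq Q_{l,l+1}$.
\end{proof}

By (3) and (Q2), the only compatible partial operations with domain $Q_{00}$, or with domain $Q_{jk}$ for $k\ge j+2$, are the projections. This was first proved in \cite[Section~8]{CDH}.

\section{Natural dualities and structural equivalence}\label{sec:nat}

Our general reference is Clark and Davey~\cite{CD}. An \emph{alter ego} of $\JB_n$ is a structure $\JT=\langle J_n;\mathcal H,\mathcal R,\T\rangle$, where $\mathcal H$ is a set of compatible partial (possibly total) operations, $\mathcal R$ is a set of compatible relations and $\T$ is the discrete topology. The sets $\mathcal H$ and $\mathcal R$ may be infinite. The \emph{basic relations} of $\JT$ are the members of $\mathcal R$ and the domains of the members of~$\mathcal H$.

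The category $\IScP(\JT)$ consists of the isomorphic copies of closed substructures of non-zero powers of~$\JT$. For $\A\in\CJ_n$, the homomorphisms $\A\to\JB_n$ form a closed substructure $\D(\A)$ of $\JT^A$. For $\X\in\IScP(\JT)$, the morphisms $\X\to\JT$ form a subalgebra $\E(\X)$ of $\JB_n^X$. Evaluation gives embeddings $e_\A\colon\A\to\E\D(\A)$ and $\varepsilon_\X\colon\X\to\D\E(\X)$. The alter ego yields a \emph{duality} if every $e_\A$ is surjective. The duality is \emph{full} if every $\varepsilon_\X$ is also surjective, and \emph{strong} if it is full and $\JT$ is injective in $\IScP(\JT)$ with respect to embeddings. Since $\D(e_\A)\circ\varepsilon_{\D(\A)}$ is the identity, a duality is full provided every $\X$ is isomorphic to some $\D(\A)$.

\begin{thm}[{\cite[Theorem~4.1]{CDH}}]\label{thm:CDH}
The alter ego $\langle J_n;\Rn,\T\rangle$ yields a duality on $\CJ_n$. After all compatible $n$-ary partial operations are added, it yields a strong duality.
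\end{thm}

We compare alter egos as in~\cite{DPW,DPW2}.

\begin{df}
A \emph{term function} of $\JT$ is a partial operation obtained from $\mathcal H$ and the projections by composition. A relation is \emph{definable} in $\JT$ if it is defined by a finite conjunction of atomic formulas, with no quantifiers. (An atomic formula holds only where its terms are defined, so the basic relations are definable.) We say that $\JT$ is \emph{rich} at a compatible relation $R$ if every homomorphism $\R\to\JB_n$ is a restriction of a term function. Equivalently, $\rho_1,\dots,\rho_m$ generate $\D(\R)$.

An alter ego $\JT'$ is a \emph{structural reduct} of $\JT$ if its basic relations are definable in $\JT$ and its partial operations are restrictions of term functions of~$\JT$. Two alter egos are \emph{structurally equivalent} if each is a structural reduct of the other.
\end{df}

In~\cite{DPW2}, `definable' and `rich' are called `conjunct-atomic definable' and `operationally rich'. Structurally equivalent alter egos have the same closed substructures of powers and the same morphisms between them. So they agree as to whether they yield a duality, a full duality or a strong duality.

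The next lemma is essentially known; compare \cite[Section~4]{DPW}. We prove it in the form that we need.

\begin{lem}\label{lem:general}
Assume that $\JT$ yields a duality on $\CJ_n$, and let $R$ be a compatible $m$-ary relation.
\begin{enumerate}[\normalfont(1)]
\item If $\JT$ is rich at $R$, then $R$ is definable in $\JT$.
\item Assume that the duality is full. Let $\X$ be a closed substructure of $\JT^S$, and let $x_1,\dots,x_m\in X$ satisfy $(\alpha(x_1),\dots,\alpha(x_m))\in R$, for all $\alpha\in\E(\X)$. Then $h(x_1,\dots,x_m)\in X$, for every homomorphism $h\colon\R\to\JB_n$.
\item If the duality is full and $R$ is definable, or if the duality is strong, then $\JT$ is rich at~$R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $R'$ be the set of $m$-tuples that satisfy every atomic formula true throughout~$R$. As $J_n^m$ is finite, $R'$ is definable. Let $a\in R'$. By richness, $t(\rho_1,\dots,\rho_m)\mapsto t(a)$, where $t$ ranges over the terms defined throughout $R$, is a well-defined morphism from $\D(\R)$ to~$\JT$. It is therefore evaluation at some $b\in R$. Applying it to the projections gives $a=b$. Hence $R'=R$.

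(2) The map $\alpha\mapsto h(\alpha(x_1),\dots,\alpha(x_m))$ is a homomorphism $\E(\X)\to\JB_n$, so it is evaluation at some $x\in X$. Letting $\alpha$ range over the coordinate projections gives $x=h(x_1,\dots,x_m)$.

(3) Let $\X$ be the substructure of $\D(\R)$ generated by $\rho_1,\dots,\rho_m$, and let $\alpha\in\E(\X)$. If $R$ is definable, then $\alpha$ preserves $R$. If the duality is strong, then $\alpha$ extends to $\D(\R)$ and so is given by evaluation. In both cases $(\alpha(\rho_1),\dots,\alpha(\rho_m))\in R$. By~(2), we have $\X=\D(\R)$.
\end{proof}

\section{The full dualities for the quasivariety $\CJ_n$}\label{sec:results}

We now set up the alter egos and state the results. The proofs occupy Sections~\ref{sec:strong} to~\ref{sec:weight}.

\subsection{The alter ego $\UT_n$}
Let $L:=Q_{11}\cap\dots\cap Q_{nn}$. This is the order in which $\mbf_n<\dots<\mbf_0$ and $\mbt_n<\dots<\mbt_0$, while $\top$ and $\bot$ are isolated. Define
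\[
\UT_n:=\big\langle J_n;\ \{u_1,\dots,u_{n-1}\},\ \{L,Q_{00}\}\cup\{\,Q_{jk}\mid (j,k)\in\Lambda,\ k\ge j+2\,\},\ \T\big\rangle.
\]
It has $(n-1)+2+\binom{n-1}{2}=N$ partial operations and relations, all binary. The \emph{weight} of an alter ego is the sum of the numbers $m-1$, taken over all its partial operations and relations, where $m$ is the arity.

\begin{thm}\label{thm:strong}
Let $n\ge2$ and $N=\frac12(n^2-n+4)$.
\begin{enumerate}[\normalfont(1)]
\item The alter ego $\UT_n$, which has weight $N$, yields a strong duality on $\CJ_n$.
\item There is a single partial operation of arity $N+1$ that yields a strong duality on $\CJ_n$.
\item Every alter ego of $\JB_n$ that yields a duality on $\CJ_n$ has weight at least~$N$. In particular, the duality in \textup{(1)} is optimal and the arity in \textup{(2)} is the least possible.
\end{enumerate}
\end{thm}

The dual category is most easily described when all the relations $Q_\lambda$ are named. Let $\UT_n^+:=\langle J_n;\{u_1,\dots,u_{n-1}\},\{\,Q_\lambda\mid\lambda\in\Lambda\,\},\T\rangle$. In a structure of this signature, write $x\equiv_ky$ if $x\pr_{kk}y$ and $y\pr_{kk}x$.

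\begin{thm}\label{thm:axioms}
The alter ego $\UT_n^+$ is structurally equivalent to $\UT_n$. A topological structure $\X$ of its signature belongs to $\IScP(\UT_n^+)$ if and only if the following hold.
\begin{enumerate}[\normalfont(X1)]
\item $X$ is compact, and each $\pr_\lambda$ is closed and reflexive.
\item For $k\in[0,n]$, the relation $\pr_{kk}$ is transitive, and if $x\not\pr_{kk}y$, then some clopen $\pr_{kk}$-up-set contains $x$ but not~$y$.
\item For $1\le j\le k\le l\le n$, if $x\pr_{jk}y$, then $x\equiv_0y$, and if $x\pr_{jk}y\pr_{kl}z$, then $x\pr_{jl}z$.
\item If $x\equiv_ky$ for all $k\in[1,n]$, then $x=y$.
\item The domain of $u_k$ is $\pr_{k,k+1}$. On it, $u_k(x,y)\equiv_lx$ for $l\in[1,k]$, and $u_k(x,y)\equiv_ly$ for $l\in[k+1,n]$.
\end{enumerate}
\end{thm}

\subsection{The alter egos $\JT[\Phi]$}
For an arbitrary set $\Phi$ of compatible relations, let $\JT[\Phi]$ be the alter ego that has no relations and whose partial operations are all the homomorphisms $\R\to\JB_n$ with $R\in\Phi\cup\Rn$.

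\begin{thm}\label{thm:full}
Let $n\ge2$ and let $\JT$ be an alter ego of $\JB_n$. The following are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $\JT$ yields a full duality on $\CJ_n$;
\item each member of $\Rn$ is definable in $\JT$, and $\JT$ is rich at each member of $\Rn$ and at each of its own basic relations;
\item $\JT$ is structurally equivalent to $\JT[\Phi]$, for some set $\Phi$ of compatible relations.
\end{enumerate}
\end{thm}

We say that an $m$-ary relation $R$ \emph{collapses to} a binary relation $Q$ if there are $i_1,\dots,i_m\in\{1,2\}$ with $Q=\{\,(a_1,a_2)\mid(a_{i_1},\dots,a_{i_m})\in R\,\}$. In the next theorem, full dualities are taken up to structural equivalence and are ordered by the structural reduct relation.

\begin{thm}\label{thm:count}
Let $n\ge2$.
\begin{enumerate}[\normalfont(1)]
\item $\JT[\Phi]$ yields a strong duality if and only if, for each $k\in[1,n-1]$, some member of $\Phi$ collapses to $Q_{k,k+1}$.
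\item The least full duality is given by $\JT[\varnothing]$, and is not strong. The greatest is given by $\UT_n$, and is the only strong one.
\item Among the full dualities that are not strong, exactly $n-1$ are maximal.
\item The power set of $\omega$ order-embeds into the ordered set of full dualities. There are exactly $2^{\aleph_0}$ full dualities based on $\JB_n$.
\end{enumerate}
\end{thm}

\begin{rem}
By Lemma~\ref{lem:pattern}(3), the alter ego $\JT[\varnothing]$ is structurally equivalent to the result of adding to $\Rn$ the $2(n-1)$ partial operations $u_k\rest{Q_{kk}}$ and $u_k\rest{Q_{k+1,k+1}}$, for $k\in[1,n-1]$. None of these is a restricted projection, so $\Rn$ alone does not yield a full duality. By Lemma~\ref{lem:pattern}(2), every compatible partial operation that is unary or total is a projection. So proper partial operations of arity at least two cannot be avoided in a full duality.
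\end{rem}

\begin{eg}
For the eight-element bilattice $\JB_2$, the alter ego $\langle J_2;u_1,L,Q_{00},\T\rangle$ yields a strong duality, while
\[
\langle J_2;\ u_1\rest{Q_{11}},\ u_1\rest{Q_{22}},\ Q_{00},\ \T\rangle
\]
yields a duality that is full but not strong. This is so even though the domain of $u_1$ is exactly $Q_{11}\cup Q_{22}$.
\end{eg}

\section{Layered spaces and their flags}\label{sec:flags}

Let $\MT_n$ be the discrete multi-sorted structure with sorts $M_0,\dots,M_n$, maps $g_1,\dots,g_n$ and relations $\le^{jk}$, for $(j,k)\in\Lambda$. In the following statement we have regrouped the seven axioms of~\cite{CDH2}.

\begin{thm}[{\cite[Theorem~5.1]{CDH}, \cite[Theorem~4.2]{CDH2}}]\label{thm:multi}
The structure $\MT_n$ yields a strong, and hence full, multi-sorted duality on $\CV_n=\ISP(\{\M_0,\dots,\M_n\})$. A multi-sorted topological structure $\PT$ of the same signature belongs to $\IScP(\MT_n)$ if and only if the following hold.
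\begin{enumerate}[\normalfont(L1)]
\item Each $\langle P_k;\le^{kk}\rangle$ is a Priestley space, and each $g_k\colon P_k\to P_0$ is continuous.
\item For $1\le j\le k\le l\le n$, if $p\le^{jk}p'$, then $g_jp=g_kp'$, and if $p\le^{jk}p'\le^{kl}p''$, then $p\le^{jl}p''$.
\item Let $1\le j<k\le n$, and let $p\in P_j$ and $p'\in P_k$ with $p\not\le^{jk}p'$. Then there are clopen sets $U_l\subseteq P_l$, for $l\in[j,k]$, such that $p\in U_j$, $p'\notin U_k$, and $U_l$ contains the image of $U_i$ under $\le^{il}$ whenever $j\le i\le l\le k$.
\end{enumerate}
\end{thm}

\begin{df}
A \emph{layered space} is a structure $\PT$ that satisfies (L1) and (L2) and in which every relation $\le^{jk}$ is topologically closed. A \emph{flag} of $\PT$ is a tuple $p\in P_1\times\dots\times P_n$ with $p_k\le^{k,k+1}p_{k+1}$, for all $k\in[1,n-1]$. We put $p_0:=g_1p_1$ and say that the points $p_0,\dots,p_n$ \emph{lie on}~$p$. The set $\Fl(\PT)$ of flags carries the topology inherited from the product and the relations
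\[
p\pr_{jk}p'\iff p_j\le^{jk}p'_k,\qquad\text{for }(j,k)\in\Lambda.
\]
\end{df}

\begin{lem}\label{lem:flags}
Let $\PT$ be a non-empty layered space in which every point lies on a flag. Then there exist $\A\in\CJ_n$ and a homeomorphism from $\Fl(\PT)$ onto $\D(\A)$ that preserves and reflects every $\pr_\lambda$.
\end{lem}

\begin{proof}
We first verify (L3). Let $j$, $k$, $p$ and $p'$ be as in that condition. For $l\in[j,k]$, the set $V_l:=\{\,r\in P_l\mid r\le^{lk}p'\,\}$ is a closed down-set of $P_l$. In a Priestley space, a closed up-set that is disjoint from a closed down-set $V$ is contained in a clopen up-set disjoint from~$V$. As $p\notin V_j$, there is a clopen up-set $U_j$ that contains $p$ and is disjoint from $V_j$.

Assume that, for $i\in[j,l-1]$, we have chosen clopen up-sets $U_i$ disjoint from $V_i$. The union of their images under the relations $\le^{il}$ is closed, by compactness. By (L2), it is an up-set and is disjoint from $V_l$. Choose a clopen up-set $U_l$ that contains this union and is disjoint from $V_l$. Since $p'\in V_k$, the resulting sets witness (L3).

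By Theorem~\ref{thm:multi}, we may now assume that there is $\A\in\CV_n$ such that $P_k$ is the set of all homomorphisms $\A\to\M_k$, with the topology and structure inherited from $\MT_n^A$. By Lemma~\ref{lem:levels}, the map $x\mapsto(q_1x,\dots,q_nx)$ is a homeomorphism from the space of homomorphisms $\A\to\JB_n$ onto $\Fl(\PT)$. By the definition of $Q_\lambda$, it preserves and reflects $\pr_\lambda$. The homomorphisms into $\M_0,\dots,\M_n$ separate the elements of~$\A$. Each of them lies on a flag and so factors through $\JB_n$. Hence $\A\in\CJ_n$.
\end{proof}

The empty structure is the dual of the one-element algebra, so we may disregard it from now on.

\section{The proof that $\UT_n$ yields a strong duality on $\CJ_n$}\label{sec:strong}

\begin{prop}\label{prop:top}
Every alter ego of $\JB_n$ is a structural reduct of $\UT_n$. An alter ego yields a strong duality on $\CJ_n$ if and only if it is structurally equivalent to~$\UT_n$.
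\end{prop}

\begin{proof}
Put $u_0(a,b):=b$ and $u_n(a,b):=a$, for all $a,b\in J_n$. We claim that, for $k\in[1,n]$, the relation $Q_{kk}$ is defined by the atomic formula
\[
\big(u_k(a,b),\,u_{k-1}(a,b)\big)\in L.
\]
If $a\pr_{kk}b$, then both terms are defined, by (Q2). Whenever both are defined, they agree at every level in $[1,n]\setminus\{k\}$, and their $k$th levels are $q_ka$ and $q_kb$. This proves the claim.

The remaining relations $Q_\lambda$ are basic relations of $\UT_n$. By Lemma~\ref{lem:pattern}(1), every compatible relation is therefore definable in $\UT_n$. By Lemma~\ref{lem:pattern}(2) and~\eqref{eq:w}, every compatible partial operation is a restriction of a term function of $\UT_n$. This proves the first assertion.

If $\JT$ yields a strong duality, then by Lemma~\ref{lem:general} it is rich at, and defines, every compatible relation. So it is structurally equivalent to $\UT_n$. By Theorem~\ref{thm:CDH}, some alter ego does yield a strong duality, and the converse follows.
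\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:strong}(1) and (2)}]
Part (1) is contained in Proposition~\ref{prop:top}. For (2), list the basic relations of $\UT_n$ as $B_1,\dots,B_N$, with $B_k=Q_{k,k+1}$ for $k\in[1,n-1]$. On the compatible relation
\[
\{\,a\in J_n^{N+1}\mid(a_i,a_{i+1})\in B_i\text{ for all }i\in[1,N]\,\},
\]
define $h(a):=w(a_1,\dots,a_n)$. All the relations $B_i$ are reflexive. So the binary term function $h(a,\dots,a,b,\dots,b)$, with $i$ occurrences of $a$, has domain $B_i$, and it equals $u_i$ when $i<n$. Hence $\langle J_n;h,\T\rangle$ is structurally equivalent to $\UT_n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:axioms}}]
The relation $L$ is definable in $\UT_n^+$, so the first assertion follows from Proposition~\ref{prop:top}. Conditions (X1)--(X5) hold in $\UT_n^+$ and pass to powers and closed substructures.

Conversely, let $\X$ be non-empty and satisfy (X1)--(X5). For $k\in[0,n]$, give $P_k:=X/{\equiv_k}$ the quotient topology. By (X2) and (X3), each $\pr_{jk}$ induces a relation $\le^{jk}$ from $P_j$ to $P_k$, independently of representatives, and the identity on $X$ induces continuous maps $g_k\colon P_k\to P_0$. Conditions (X1) and (X2) give (L1), and (X3) gives (L2). Each $\le^{jk}$ is a continuous image of a compact set in a Hausdorff space, and so is closed. Thus we have a layered space~$\PT$.

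The map $x\mapsto(x/{\equiv_1},\dots,x/{\equiv_n})$ is continuous and takes values in $\Fl(\PT)$, by reflexivity. In particular, every point lies on a flag. The map is injective by (X4). It is surjective, since if $x_1,\dots,x_n$ represent the entries of a flag, then by (X3) and (X5) the element $u_{n-1}(\cdots u_1(x_1,x_2)\cdots,x_n)$ is defined and is sent to that flag. By compactness the map is a homeomorphism.

Lemma~\ref{lem:flags} now gives $\A\in\CJ_n$ and a homeomorphism $X\to\D(\A)$ that preserves and reflects every $\pr_\lambda$. By (X4) and (X5), these relations determine the operations $u_k$. Hence $\X\cong\D(\A)$.
\end{proof}

\section{The proof that $\JT[\Phi]$ yields a full duality on $\CJ_n$}\label{sec:suff}

The levels of a closed substructure of a power of $\JT[\Phi]$ inherit the structure of a layered space, but this space may have too many flags. We correct this by shrinking the relations between adjacent levels.

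\begin{prop}\label{prop:suff}
If $\JT$ satisfies condition \textup{(ii)} of Theorem~\ref{thm:full}, then $\JT$ yields a full duality on $\CJ_n$.
\end{prop}

\begin{proof}
Morphisms preserve definable relations, so $\JT$ yields a duality by Theorem~\ref{thm:CDH}. Let $\X$ be a non-empty closed substructure of $\JT^S$. We must find $\A\in\CJ_n$ with $\X\cong\D(\A)$. As $\JT$ is rich at $Q_{kk}$ and $Q_{k+1,k+1}$, for all $k\in[1,n-1]$ and $x,y\in X$ we have
\begin{equation}\label{eq:closed}
x\pr_{kk}y\ \text{ or }\ x\pr_{k+1,k+1}y\quad\Longrightarrow\quad u_k(x,y)\in X.
\end{equation}

\emph{Step 1: a layered space.} For $k\in[0,n]$, let $P_k:=q_k(X)$, a closed subset of $M_k^S$. Give these sets the maps and relations inherited from $\MT_n^S$, with one exception: for $k\in[1,n-1]$, the relation from $P_k$ to $P_{k+1}$ is to be
\[
G_k:=\{\,(q_kx,q_{k+1}x)\mid x\in X\,\}.
\]
This set is closed and is contained in the inherited relation. Call the resulting structure~$\PT$. Condition (L1) is inherited, as is every instance of (L2) whose conclusion does not involve some $G_k$. Two cases remain.

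Assume that $p\le^{kk}p'$ and $(p',p'')\in G_k$. Choose $x,y\in X$ with $p=q_kx$ and $(p',p'')=(q_ky,q_{k+1}y)$. Then $x\pr_{kk}y$. By~\eqref{eq:closed}, the element $u_k(x,y)$ lies in $X$, and it witnesses $(p,p'')\in G_k$.

Now assume that $(p,p')\in G_k$ and $p'\le^{k+1,k+1}p''$. Choose $x,y\in X$ with $(p,p')=(q_kx,q_{k+1}x)$ and $p''=q_{k+1}y$. Then $x\pr_{k+1,k+1}y$, and again $u_k(x,y)$ witnesses $(p,p'')\in G_k$. Hence $\PT$ is a layered space.

\emph{Step 2: its flags.} The map $x\mapsto(q_1x,\dots,q_nx)$ is a continuous injection from $X$ into $\Fl(\PT)$, and so every point of $\PT$ lies on a flag. Let $p$ be any flag. We show by induction on $k$ that some $x\in X$ satisfies $q_lx=p_l$, for all $l\in[1,k]$. For $k=1$ this holds by the definition of $P_1$. Given such an $x$ for some $k<n$, choose $y\in X$ with $(q_ky,q_{k+1}y)=(p_k,p_{k+1})$. Then $x\pr_{kk}y$, so $u_k(x,y)\in X$, and this element has the required levels up to $k+1$. Thus our map is onto $\Fl(\PT)$ and is a homeomorphism.

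Composing it with the map in Lemma~\ref{lem:flags}, we obtain $\A\in\CJ_n$ and a homeomorphism $\varphi\colon X\to\D(\A)$ with the following properties, for all $x,y\in X$.
\begin{enumerate}[(a)]
\item If $\varphi(x)\pr_\lambda\varphi(y)$, then $x\pr_\lambda y$.
\item If $x\pr_\lambda y$ and $\lambda$ is not of the form $(k,k+1)$, then $\varphi(x)\pr_\lambda\varphi(y)$.
\item If $x\pr_{k,k+1}y$ and $u_k(x,y)\in X$, then $\varphi(x)\pr_{k,k+1}\varphi(y)$.
\end{enumerate}

\emph{Step 3: $\varphi$ is an isomorphism.} By (a) and Lemma~\ref{lem:pattern}(1), the map $\varphi^{-1}$ preserves all compatible relations, including the graphs of the partial operations of~$\JT$. So it suffices to show that $\varphi$ preserves each basic relation $R$ of~$\JT$.

Let $x_1,\dots,x_m\in X$ with $(x_1,\dots,x_m)\in R$, and assume that the projections of $R$ satisfy $\rho_s\pr_\lambda\rho_t$. Then $x_s\pr_\lambda x_t$. If $\lambda=(k,k+1)$, then $u_k(\rho_s,\rho_t)$ is a homomorphism $\R\to\JB_n$. As $\JT$ is rich at $R$, it is a restriction of a term function, and therefore $u_k(x_s,x_t)\in X$. So in all cases (b) or (c) gives $\varphi(x_s)\pr_\lambda\varphi(x_t)$. By Lemma~\ref{lem:pattern}(1), we have $(\varphi(x_1),\dots,\varphi(x_m))\in R$.
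\end{proof}

\section{The proof that there are no other full dualities}\label{sec:nec}

We must show that a fully dualising alter ego is rich at each $Q_{kk}$. The argument uses an infinite structure. It is built on Stralka's example~\cite{Str} of a closed order on the Cantor set that is not a Priestley order, and is in the spirit of the work on distributive lattices in~\cite{DHW,DHN}.

\begin{prop}\label{prop:nec}
If $\JT$ yields a full duality on $\CJ_n$, then $\JT$ is rich at $Q_{kk}$, for all $k\in[1,n]$.
\end{prop}

\begin{proof}
Write $Q:=Q_{kk}$ and $K:=\{k-1,k\}\cap[1,n-1]$. By Lemma~\ref{lem:pattern}(3), the elements of $\D(\Q)$ are $\rho_1$, $\rho_2$ and $u_l(\rho_1,\rho_2)$, for $l\in K$. Let $Y$ be the substructure generated by $\rho_1$ and $\rho_2$, and let
\[
I:=\{\,l\in K\mid u_l(\rho_1,\rho_2)\notin Y\,\}.
\]
We must prove that $I=\varnothing$.

Let $C$ be the middle-thirds Cantor set and let $\kappa\colon C\to\mathbb R$ be the Cantor function. Then $\kappa$ is continuous and order-preserving, $\kappa(0)<\kappa(1)$, and $\kappa$ identifies the two endpoints of each deleted interval. Let $\B$ be the subalgebra of $\JB_n^C$ consisting of the continuous maps $\beta$ with $(\beta(c),\beta(d))\in Q$ whenever $c\le d$. For $c\in C$, define $z_c\in\D(\B)$ by $z_c(\beta):=\beta(c)$.

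If $c<d$ in $C$, then a deleted interval lies between them. Using maps that are constant on each side of this interval, we see that $\{\,(\beta(c),\beta(d))\mid\beta\in B\,\}=Q$. Hence, for $c<d$ and all $\lambda\in\Lambda$,
\begin{equation}\label{eq:type}
z_c\pr_\lambda z_d\iff\rho_1\pr_\lambda\rho_2\qquad\text{and}\qquad z_d\pr_\lambda z_c\iff\rho_2\pr_\lambda\rho_1.
\end{equation}

Call $\mathbf c\in C^n$ a \emph{track} if $c_l\le c_{l+1}$ for $l\in K$, and $c_l=c_{l+1}$ for $l\in[1,n-1]\setminus K$. By \eqref{eq:type}, (Q2) and (Q3), the tracks are precisely the tuples for which
\[
z_{\mathbf c}:=w(z_{c_1},\dots,z_{c_n})
\]
is defined. By \eqref{eq:type} and (Q3), we have $q_lz_c\ne q_lz_d$ whenever $c\ne d$ and $l\in[1,n]$. So $z_{\mathbf c}$ determines $\mathbf c$. Define
\[
Z^*:=\{\,z_{\mathbf c}\mid\mathbf c\text{ is a track}\,\},\qquad
Z:=\{\,z_{\mathbf c}\in Z^*\mid\kappa(c_l)=\kappa(c_{l+1})\text{ for all }l\in I\,\}.
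\]
The map $\mathbf c\mapsto z_{\mathbf c}$ is continuous, as each $\beta\in B$ is locally constant. Thus $Z$ is a continuous image of a closed subset of $C^n$, and is closed in $J_n^B$.

\emph{Step 1: $Z$ is a substructure of $\JT^B$.} Let $z$ be the value of a compatible partial operation at a tuple from $Z^*$. By Lemma~\ref{lem:pattern}(2), for each $l\in[1,n]$ there is $d_l\in C$ with $q_lz=q_lz_{d_l}$. Lemma~\ref{lem:levels} then gives $z=z_{\mathbf d}$. Hence $Z^*$ is closed under all compatible partial operations.

For a real number $\theta$, put $\chi(c):=1$ if $\kappa(c)\le\theta$, and $\chi(c):=2$ otherwise. Define $\psi_\theta\colon Z^*\to\D(\Q)$ by
\[
\psi_\theta(z_{\mathbf c}):=w(\rho_{\chi(c_1)},\dots,\rho_{\chi(c_n)}).
\]
This value is $u_l(\rho_1,\rho_2)$ if $\kappa(c_l)\le\theta<\kappa(c_{l+1})$, in which case $l\in K$. It is a projection if there is no such~$l$. It follows that
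\begin{equation}\label{eq:Z}
Z=\bigcap_{\theta\in\mathbb R}\psi_\theta^{-1}(Y).
\end{equation}

We check that $\psi_\theta$ preserves every $Q_\lambda$. Let $(j,l)$ be a non-zero label and assume that $z_{\mathbf c}\pr_{jl}z_{\mathbf d}$, that is, $z_{c_j}\pr_{jl}z_{d_l}$. As $\chi$ is order-preserving, reflexivity and~\eqref{eq:type} give $\rho_{\chi(c_j)}\pr_{jl}\rho_{\chi(d_l)}$, that is, $\psi_\theta(z_{\mathbf c})\pr_{jl}\psi_\theta(z_{\mathbf d})$. The relation $\pr_{00}$ holds between any two elements of $\D(\Q)$, since $q_0\rho_1=q_0\rho_2$.

By Lemma~\ref{lem:pattern}(1), the map $\psi_\theta$ preserves the graph of every compatible partial operation. (We do not need it to be continuous.) So each $\psi_\theta^{-1}(Y)$ is closed under the partial operations of $\JT$, and by~\eqref{eq:Z} so is~$Z$.

\emph{Step 2: every morphism $\alpha\colon Z\to\JT$ satisfies $(\alpha(z_0),\alpha(z_1))\in Q$.} Note that $z_c\in Z$, for all $c\in C$. Let $c<d$ be the endpoints of a deleted interval. The homomorphism $\B\to\Q$ given by $\beta\mapsto(\beta(c),\beta(d))$ has as its dual the morphism $h\mapsto h(z_c,z_d)$. Its image lies in $Z$, as $\kappa(c)=\kappa(d)$. Following it by $\alpha$ gives a morphism $\D(\Q)\to\JT$, which must be evaluation at an element of~$Q$. Hence $(\alpha(z_c),\alpha(z_d))\in Q$.

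The map $c\mapsto\alpha(z_c)$ is continuous. So, for some $r$, it is constant on the part of $C$ in each of the $2^r$ intervals left at stage $r$ of the construction of~$C$. Consecutive intervals are separated by a single deleted interval. As $Q$ is reflexive and transitive, we get $(\alpha(z_0),\alpha(z_1))\in Q$.

Now let $l\in K$. By the two steps and Lemma~\ref{lem:general}(2), we have $u_l(z_0,z_1)\in Z$. The track of this element has $c_l=0$ and $c_{l+1}=1$. Since $\kappa(0)\ne\kappa(1)$, it follows that $l\notin I$. Hence $I=\varnothing$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:full}}]
(i)~$\Rightarrow$~(ii): By Lemma~\ref{lem:general}(3), the alter ego $\JT$ is rich at its basic relations. It is rich at $Q_{11},\dots,Q_{nn}$ by Proposition~\ref{prop:nec}. It is rich at the other members of $\Rn$ because the only homomorphisms from them to $\JB_n$ are projections. By Lemma~\ref{lem:general}(1), every member of $\Rn$ is definable.

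(ii)~$\Rightarrow$~(iii): Let $\Phi$ be the set of basic relations of~$\JT$. Then $\JT$ is a structural reduct of $\JT[\Phi]$, and (ii) says that $\JT[\Phi]$ is a structural reduct of~$\JT$.

(iii)~$\Rightarrow$~(i): By construction, $\JT[\Phi]$ satisfies (ii). Now apply Proposition~\ref{prop:suff}.
\end{proof}

\section{Counting the full dualities on $\CJ_n$}\label{sec:count}

\begin{lem}\label{lem:collapse}
Let $k\in[1,n-1]$. Then $\JT[\Phi]$ is rich at $Q_{k,k+1}$ if and only if some member of $\Phi$ collapses to $Q_{k,k+1}$.
\end{lem}

\begin{proof}
If a member of $\Phi$ collapses to $Q_{k,k+1}$, then $Q_{k,k+1}$ is definable. Richness follows from Theorem~\ref{thm:full} and Lemma~\ref{lem:general}(3).

Conversely, assume richness. By Lemma~\ref{lem:pattern}(3), the structure $\D(\Q_{k,k+1})$ has exactly three elements, $\rho_1$, $\rho_2$ and $u_k$. So $u_k=h(\rho_{i_1},\dots,\rho_{i_m})$, for some $R\in\Phi\cup\Rn$, some $h\colon\R\to\JB_n$ and some $i_1,\dots,i_m\in\{1,2\}$. Let $R'$ be the binary relation to which $R$ collapses via $i_1,\dots,i_m$. Then $R'\supseteq Q_{k,k+1}$, and $h'(a_1,a_2):=h(a_{i_1},\dots,a_{i_m})$ defines a homomorphism on $\R'$ that extends $u_k$.

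Let $\sigma$ be a pattern of $h'$. The elements $\mbf_n$ and $\mbf_0$ differ at every level in $[1,n]$, and $h'(\mbf_n,\mbf_0)=u_k(\mbf_n,\mbf_0)$. This forces $\sigma_k=1$ and $\sigma_{k+1}=2$, and so $R'\subseteq Q_{k,k+1}$. Thus $R$ collapses to $Q_{k,k+1}$. A member of $\Rn$ collapses only to itself, its converse and $J_n^2$. By (Q2) and (Q3), none of these is $Q_{k,k+1}$. Hence $R\in\Phi$.
\end{proof}

To obtain many different full dualities, we use the antichain of tournaments due to Henson~\cite{Hen}. For $m\ge7$, let $H_m$ be the tournament on $[1,m]$ with arcs $i\to i+1$ for $i<m$, the arc $1\to m$, and arcs $j\to i$ for all other pairs $i<j$. We need a slightly stronger property than the absence of embeddings, so we include a proof. A \emph{weak homomorphism} is a map $\varphi$ such that $i\to j$ implies that $\varphi(i)\to\varphi(j)$ or $\varphi(i)=\varphi(j)$.

\begin{lem}\label{lem:tour}
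If $m,m'\ge7$ and $m\ne m'$, then every weak homomorphism $\varphi\colon H_m\to H_{m'}$ is constant.
\end{lem}

\begin{proof}
If $\varphi(i)=\varphi(j)$ and $j\to v\to i$, then $\varphi(v)=\varphi(i)$, as a tournament has no $2$-cycles. So if $\varphi$ identifies two vertices of a $3$-cycle, then it identifies all three. Each set $\{i,i+1,i+2\}$ is a $3$-cycle, and consecutive sets of this form share two vertices. Hence $\varphi$ is constant if it identifies two distinct vertices that differ by at most~$2$.

Assume that $\varphi(i)=\varphi(j)$ with $j\ge i+3$. Then $j\to v\to i$, where
\[
v=\begin{cases} i-1&\text{if } i\ge2\text{ and }(i,j)\ne(2,m),\\
4&\text{if }(i,j)=(2,m),\\
3&\text{if } i=1\text{ and } j\ge5,\\
5&\text{if }(i,j)=(1,4).\end{cases}
\]
In each case $v$ differs from $i$ or from $j$ by $1$ or $2$, so $\varphi$ is constant.

It remains to show that $\varphi$ is not injective. Suppose that it is. The $3$-cycles of $H_m$ are the sets $\{i,i+1,i+2\}$ and the sets $\{1,v,m\}$ with $v\in[3,m-2]$. So $1\to m$ is the only arc that lies on three or more $3$-cycles, and likewise in $H_{m'}$. Hence $\varphi(1)=1$ and $\varphi(m)=m'$. As $1\to\varphi(2)$ and $\varphi(2)\ne m'$, we have $\varphi(2)=2$. If $\varphi$ fixes $1,\dots,i$, where $2\le i<m$, then $i\to\varphi(i+1)$ and $\varphi(i+1)>i$, so $\varphi(i+1)=i+1$. By induction $m=\varphi(m)=m'$, a contradiction.
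\end{proof}

For $m\ge7$, define the compatible relation
\[
T_m:=\{\,a\in J_n^m\mid a_s\pr_{12}a_t\text{ whenever }s\to t\text{ in }H_m\,\}.
\]

\begin{lem}\label{lem:indep}
Let $W\subseteq\{7,8,\dots\}$ and let $m\ge7$. Then $\JT[\{\,T_r\mid r\in W\,\}]$ is rich at $T_m$ if and only if $m\in W$.
\end{lem}

\begin{proof}
If $m\in W$, there is nothing to prove. Assume that $m\notin W$. Let $X=\{\rho_1,\dots,\rho_m\}$ be the set of projections of $T_m$, and let $s\ne t$. We make two observations, using~\eqref{eq:Q}.
\begin{enumerate}[(a)]
\item If $\rho_s\pr_{12}\rho_t$, then $s\to t$. For otherwise $T_m$ contains the tuple with $\mbf_0$ in position $s$, with $\mbf_2$ in position $t$, and with $\mbf_1$ elsewhere.
\item We have $\rho_s\not\pr_{kk}\rho_t$, for all $k\in[1,n]$. For $T_m$ contains the tuple with $\mbf_{k-1}$ in position $s$ and $\mbf_k$ elsewhere.
\end{enumerate}
Let $r\in W$. By (a), a tuple from $X$ that lies in $T_r$ gives a weak homomorphism $H_r\to H_m$, and so is constant by Lemma~\ref{lem:tour}. By (b), a pair from $X$ that lies in $Q_{kk}$, with $k\ge1$, is constant. Every compatible partial operation satisfies $h(x,\dots,x)=x$, because it preserves the constants. The remaining partial operations of the alter ego are restricted projections. Hence $X$ is a substructure of $\D(\mathbf T_m)$.

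On the other hand, $u_1(\rho_1,\rho_2)$ belongs to $\D(\mathbf T_m)$, as $1\to2$. If it were equal to $\rho_s$, then (b) with $k=1$ would give $s=1$, and (b) with $k=2$ would give $s=2$. So the projections do not generate $\D(\mathbf T_m)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:count}}]
By Theorem~\ref{thm:full}, the full dualities are those given by the alter egos $\JT[\Phi]$. If $\Phi\subseteq\Psi$, then $\JT[\Phi]$ is a structural reduct of $\JT[\Psi]$. Note also that an alter ego is rich at every relation at which one of its structural reducts is rich.

(1) If $\JT[\Phi]$ yields a strong duality, then it is rich at each $Q_{k,k+1}$, by Lemma~\ref{lem:general}(3). Conversely, if it is rich at each $Q_{k,k+1}$, then these relations are definable, by Lemma~\ref{lem:general}(1). So $\UT_n$ is a structural reduct of $\JT[\Phi]$, and the duality is strong by Proposition~\ref{prop:top}. Now apply Lemma~\ref{lem:collapse}.

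(2) This follows from (1) and Proposition~\ref{prop:top}.

(3) For $k\in[1,n-1]$, let $\Phi_k$ be the set of all compatible relations that do not collapse to $Q_{k,k+1}$. By (1), the duality given by $\JT[\Phi]$ fails to be strong if and only if $\Phi\subseteq\Phi_k$, for some~$k$. If $l\ne k$, then $Q_{l,l+1}\in\Phi_k$. So $\JT[\Phi_k]$ is rich at $Q_{l,l+1}$, while $\JT[\Phi_l]$ is not, by Lemma~\ref{lem:collapse}. Thus the $n-1$ alter egos $\JT[\Phi_k]$ are pairwise incomparable, and they give precisely the maximal non-strong full dualities.

(4) By Lemma~\ref{lem:indep}, the map $W\mapsto\JT[\{\,T_r\mid r\in W\,\}]$ is an order-embedding of the power set of $\{7,8,\dots\}$. There are only countably many compatible relations, so there are at most $2^{\aleph_0}$ sets~$\Phi$.
\end{proof}

\section{Proving that $\UT_n$ has minimum weight}\label{sec:weight}

Let $\Lambda^*:=\Lambda\setminus\{(2,2),\dots,(n,n)\}$, so that $|\Lambda^*|=\binom n2+2=N$. We shall associate an obstruction to duality with each label in $\Lambda^*$, and show that an $m$-ary relation or partial operation removes at most $m-1$ of these obstructions. As in \cite[Section~8]{CDH}, the relations $Q_\lambda$ themselves serve as test algebras.

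Order $\Lambda^*$ linearly, by $\lhd$, as follows. The non-zero labels $(j,k)$ are listed by increasing $k-j$, with ties broken by increasing $j$, and $(0,0)$ comes last:
\[
(1,1)\lhd(1,2)\lhd(2,3)\lhd\dots\lhd(n-1,n)\lhd\dots\lhd(0,0).
\]
For $\lambda\in\Lambda^*$, put $k_\lambda:=k$ if $\lambda=(j,k)$ is non-zero, and put $k_{(0,0)}:=n$. Then
\begin{equation}\label{eq:order}
1\le l<k_\lambda\quad\Longrightarrow\quad(l,l+1)\unlhd\lambda.
\end{equation}

Let $R$ be a compatible $m$-ary relation and let $\lambda\in\Lambda^*$. Define $\Gamma_\lambda$ to be the equivalence relation on $[1,m]$ generated by the pairs $(s,t)$ such that $\rho_s\pr_\mu\rho_t$, for some $\mu\in\Lambda^*$ with $\mu\unlhd\lambda$. Define $\Gamma_\lambda^-$ in the same way, with $\mu\lhd\lambda$. We say that $R$ \emph{jumps at} $\lambda$ if $\Gamma_\lambda^-\ne\Gamma_\lambda$. These equivalence relations form a chain, and the number of blocks decreases at each jump. So $R$ has at most $m-1$ jumps.

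\begin{prop}\label{prop:jump}
Let $\lambda\in\Lambda^*$. There is a map $\gamma\colon\D(\Q_\lambda)\to J_n$ that is not an evaluation and that preserves every compatible relation that does not jump at $\lambda$, along with every compatible partial operation whose domain is such a relation.
\end{prop}

\begin{proof}
In this proof we denote the projections of $Q_\lambda$ by $\pi_1$ and $\pi_2$. Define
\[
(a_1,a_2):=\begin{cases}(\mbf_{j-1},\mbf_k)&\text{if }\lambda=(j,k)\ne(0,0),\\ (\top,\bot)&\text{if }\lambda=(0,0).\end{cases}
\]
By Lemma~\ref{lem:pattern}(2) and (Q3), each $z\in\D(\Q_\lambda)$ satisfies $q_1z=q_1\pi_i$ for exactly one $i\in\{1,2\}$. Put $\gamma(z):=a_i$. As $(\gamma(\pi_1),\gamma(\pi_2))=(a_1,a_2)\notin Q_\lambda$, the map $\gamma$ is not an evaluation. We shall use three facts.
\begin{enumerate}[(a)]
\item If $\mu\in\Lambda^*$ with $\mu\lhd\lambda$, and $z\pr_\mu z'$ in $\D(\Q_\lambda)$, then $\gamma(z)=\gamma(z')$.
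\item If $\nu\in\Lambda$ and $\{a_1,a_2\}^2\not\subseteq Q_\nu$, then $Q_\nu\subseteq Q_\lambda$.
\item If $k_\lambda<l\le n$, then $q_la_1=q_la_2$.
\end{enumerate}

For (a), first let $\nu\in\Lambda^*$ with $\nu\lhd\lambda$. Then $\nu$ is non-zero and, by (Q2), we have $Q_\lambda\not\subseteq Q_\nu$. Together with (Q3), this shows that $\pi_i\pr_\nu\pi_{i'}$ only if $i=i'$. Now write $\mu=(j',k')$, and let $\sigma$ and $\sigma'$ be patterns of $z$ and $z'$. For $l<k'$ we have $(l,l+1)\unlhd\mu\lhd\lambda$, by~\eqref{eq:order}. So $\sigma$ and $\sigma'$ are constant on $[1,k']$. From $z\pr_\mu z'$ we get $\pi_{\sigma_{j'}}\pr_\mu\pi_{\sigma'_{k'}}$, and so $\sigma_{j'}=\sigma'_{k'}$. Thus $\sigma_1=\sigma'_1$, which proves~(a).

Facts (b) and (c) are trivial when $\lambda=(0,0)$. Let $\lambda=(j,k)$ be non-zero. By~\eqref{eq:Q}, the only pair in $\{a_1,a_2\}^2$ that can be missing from $Q_\nu$ is $(\mbf_{j-1},\mbf_k)$. It is missing exactly when $\nu=(j',k')$ is non-zero and $[j',k']\subseteq[j,k]$. This gives~(b). For $l>k$ we have $q_la_1=\zero=q_la_2$, which gives~(c).

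Let $R$ be a compatible $m$-ary relation that does not jump at $\lambda$, and let $(z_1,\dots,z_m)\in R$ in $\D(\Q_\lambda)$. Put $b_s:=\gamma(z_s)$. As $\rho_s\pr_\mu\rho_t$ implies $z_s\pr_\mu z_t$, fact (a) shows that $s\mapsto b_s$ is constant on the blocks of $\Gamma_\lambda^-$, and hence on those of~$\Gamma_\lambda$.

Suppose that $\rho_s\pr_\nu\rho_t$ and $b_s\not\pr_\nu b_t$, for some $\nu\in\Lambda$. By (b), we have $\rho_s\pr_\lambda\rho_t$. So $(s,t)\in\Gamma_\lambda$ and $b_s=b_t$, contrary to the reflexivity of $Q_\nu$. Thus $(b_1,\dots,b_m)\in R$, by Lemma~\ref{lem:pattern}(1), and $\gamma$ preserves~$R$.

Finally, let $h\colon\R\to\JB_n$ be a homomorphism with pattern $\tau$. Since $\gamma(z)$ depends only on $q_1z$, we have $\gamma(h(z_1,\dots,z_m))=b_{\tau_1}$. By~\eqref{eq:order}, the indices $\tau_1,\dots,\tau_{k_\lambda}$ lie in one block of $\Gamma_\lambda$. Hence
\[
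q_l\,h(b_1,\dots,b_m)=q_lb_{\tau_l}=q_lb_{\tau_1}
\]
for $l\in[1,k_\lambda]$. The same holds for $l>k_\lambda$, by~(c). So $h(b_1,\dots,b_m)=b_{\tau_1}$, and $\gamma$ preserves~$h$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:strong}(3)}]
Assume that $\JT$ yields a duality on $\CJ_n$, and let $\lambda\in\Lambda^*$. The map $\gamma$ of Proposition~\ref{prop:jump} is continuous, as its domain is finite, but it cannot be a morphism. So some basic relation of $\JT$ jumps at~$\lambda$. An $m$-ary relation or partial operation of $\JT$ accounts in this way for at most $m-1$ labels. Hence the weight of $\JT$ is at least $|\Lambda^*|=N$.
\end{proof}

\end{document}
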